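\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The Bramson correction in multi-dimensional periodic media\\ for arbitrary KPP non-linearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the front generated by compactly supported data in the periodic equation $u_t=\Delta u+\mu(x)f(u)$ in $\R^n$, for any Lipschitz KPP non-linearity with $f'(0)=1$. The Bramson correction with factor $n/2+1$, obtained by Shabani under a H\"older condition at $0$, is shown to hold if and only if $\int_0^1(s-f(s))s^{-2}|\log s|\,ds<\infty$. For every $f$ we find the delay to leading order, in terms of the heat kernel of a direction-dependent Schr\"odinger operator on a half-line. The error is bounded if $f(s)/s$ is non-increasing and equals $1-O(|\log s|^{-\theta})$ with $\theta>1$. For $f(s)=s(1-A|\log s|^{-\theta})$ we locate the front up to a bounded error in the whole range $\theta>0$.
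\end{abstract}

\section{Introduction}

This paper concerns the position of the front in the Cauchy problem
\begin{equation}\label{kpp}
u_t=\Delta u+\mu(x)f(u),\quad t>0,\ x\in\R^n,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $n\ge1$, and $\mu$ is smooth, positive and $\mathbb Z^n$-periodic. The datum $u_0$ is measurable, has compact support, takes values in $[0,1]$ and is not zero almost everywhere. We only assume that $f$ is Lipschitz on $[0,1]$ and that
\begin{equation}\label{f}
f(0)=f(1)=0,\qquad f'(0)=1,\qquad 0<f(s)\le s\ \text{ on }(0,1).
\end{equation}
The state $1$ invades the state $0$ at a speed that is the same for all such $f$. Finer results are usually proved under the additional hypothesis
\begin{equation}\label{holder}
f(s)\ge s-Ms^{1+\alpha}\quad\text{near $0$, for some }\alpha>0 .
\end{equation}
Our purpose is to remove it. We begin with a short account of what is known.

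\subsubsection*{Homogeneous equation}
Let $\mu\equiv1$ and let $f$ be smooth. For $n=1$, Bramson \cite{Br} placed the front at $2t-\frac32\log t+O(1)$. In $\R^n$ it lies at distance $2t-(\frac n2+1)\log t+O(1)$ from the origin, by work of G\"artner \cite{Ga} and Ducrot \cite{Du}. The bounded term converges in each direction \cite{RRR}.

\subsubsection*{Periodic equation}
Let $\gamma(p,\eta)$ be the principal periodic eigenvalue of
\[
\Delta-2p\cdot\nabla+|p|^2+(1-\eta)\mu(x),
\]
and let $\psi_{p,\eta}$ be the positive eigenfunction of mean one. We omit $\eta$ when it is zero. The minimal speed of pulsating fronts in a unit direction $\bar e$ is $c^*(\bar e)=\min_{\lambda>0}\gamma(\lambda\bar e)/\lambda$, attained at $\lambda^*(\bar e)$. Freidlin and G\"artner \cite{FG} showed that $u$ spreads along $e$ with speed
\[
w^*=w^*(e)=\min_{e\cdot\bar e>0}\frac{c^*(\bar e)}{e\cdot\bar e}.
\]
The minimizer $e'$ is unique \cite{Sh}. From now on $e$ is fixed and $p=\lambda^*(e')e'$.

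\begin{defn}
For a function $D(t)$, consider the following two statements, each required for every $\eps>0$, with some $L=L(\eps)$, for all large $t$:
\begin{align*}
(\mathrm L_D)\qquad& u(t,Re)\ge1-\eps&&\text{for }\ 0\le R\le w^*t-\frac{D(t)}{\lambda^*(e')\,e\cdot e'}-L,\\
(\mathrm U_D)\qquad& u(t,Re)\le\eps&&\text{for }\ R\ge w^*t-\frac{D(t)}{\lambda^*(e')\,e\cdot e'}+L .
\end{align*}
The delay along $e$ is $D+O(1)$ if both hold. It is $(1+o(1))D$ if $(\mathrm L_{(1+\delta)D})$ and $(\mathrm U_{(1-\delta)D})$ hold for every $\delta>0$.
\end{defn}

The main theorem of Shabani \cite{Sh} states that under \eqref{holder} the delay is $(\frac n2+1)\log t+O(1)$. The case $n=1$ is due to Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}. Periodic lattices are considered in \cite{HW}.

\subsubsection*{Non-linearities that are singular at zero}
Some condition at $0$ is needed. Following work on the non-local equation \cite{BHR}, Bouin and Henderson \cite{BH} studied $n=1$, $\mu\equiv1$ and non-linearities behaving like $s(1-A|\log s|^{-\theta})$. They found Bramson's delay for $\theta>2$, a larger multiple of $\log t$ for $\theta=2$, and a delay asymptotic to a multiple of $t^{(2-\theta)/(2+\theta)}$ for $\theta<2$. Their paper and \cite{Sh} are the closest to ours.

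\subsection{Main results}

The first theorem gives the exact range of validity of the correction in \cite{Sh}.

\begin{theorem}\label{iff}
Assume \eqref{f}. The delay along $e$ is $(\frac n2+1)\log t+O(1)$ if and only if
\begin{equation}\label{int}
\int_0^1\frac{s-f(s)}{s^2}\,|\log s|\,ds<\infty .
\end{equation}
If the integral diverges, then $(\mathrm U_D)$ holds for some $D$ with $D(t)-(\frac n2+1)\log t\to+\infty$.
\end{theorem}

To describe the delay in general, set
\[
h(z)=1-e^zf(e^{-z})\quad(z\ge0),\qquad h(z)=1\quad(z<0).
\]
This function is Lipschitz, takes values in $[0,1]$ and tends to $0$ at $+\infty$. Condition \eqref{int} reads $\int_0^\infty zh(z)\,dz<\infty$. For a potential $a\ge0$, let $G_a(\tau,z,z')$ be the Dirichlet heat kernel of $\partial_z^2-a(z)$ on $(0,\infty)$, and put
\[
\Lambda_a(\tau)=-\log\partial_z\partial_{z'}G_a(\tau,0,0),\qquad D_a(\tau)=\frac{n-1}2\log\tau+\Lambda_a(\tau).
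\]
For example, $\Lambda_0(\tau)=\frac32\log\tau+\frac12\log4\pi$. The medium and the direction enter through the positive numbers
\[
\sigma=\tfrac12\,p\cdot D^2\gamma(p)\,p,\qquad
\kappa=\frac1\sigma\,\frac{\int_{\mathbb T^n}\mu\,\psi_p\psi_{-p}}{\int_{\mathbb T^n}\psi_p\psi_{-p}} .
\]

\begin{theorem}\label{main}
Assume \eqref{f}.
\begin{enumerate}
\item[(i)] The delay along $e$ is $(1+o(1))D_{\kappa h}(\sigma t)$.
\item[(ii)] If $f(s)/s$ is non-increasing and $f(s)\ge s-Ms|\log s|^{-\theta}$ near $0$ for some $\theta>1$, the delay is $D_{\kappa h}(\sigma t)+O(1)$.
\end{enumerate}
\end{theorem}

For the logarithmic non-linearities we obtain a bounded error for every exponent.

\begin{theorem}\label{power}
Assume \eqref{f}. Let $f(s)/s$ be non-increasing, and equal to $1-A|\log s|^{-\theta}$ near $0$, with $A,\theta>0$. Up to $O(1)$, the delay along $e$ is
\[
\Big(\frac n2+1\Big)\log t\quad\text{if }\theta>2,\qquad
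\Big(\frac{n+1}2+\sqrt{\tfrac14+\kappa A}\Big)\log t\quad\text{if }\theta=2,
\]
and, if $\theta<2$,
\begin{equation}\label{expansion}
\sum_{1\le j<\frac1\theta+\frac12}c_j\,t^{1-j(1-\beta)}+\Big(\frac{n+1-\beta}2+c_0\Big)\log t,\qquad \beta=\frac{2-\theta}{2+\theta}.
\end{equation}
The $c_j$ depend only on $\mu,e,A,\theta$. We have $c_0=0$ unless $\frac1\theta+\frac12$ is an integer, and
\[
c_1=\frac{\sigma^\beta}\beta\left(\sqrt\pi\,(\kappa A)^{1/\theta}\,\frac{\Gamma(\frac1\theta+\frac12)}{\Gamma(\frac1\theta)}\right)^{1-\beta}.
\]
\end{theorem}

\subsubsection*{Remarks}
First, the criterion \eqref{int} does not involve the medium, the dimension or the direction. Once it fails, they do matter: at $\theta=2$ the universal factor $\frac n2+1$ is replaced by one that contains $\kappa$.

Second, if $f$ comes from a branching Brownian motion with offspring number $N$, then \eqref{int} amounts to $\E[N\log^2N]<\infty$; see \cite{Ma}. In homogeneous media this is the known criterion for a non-trivial limit of the derivative martingale \cite{YR,Ch}.

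Finally, for a completely general $f$ we obtain only the leading term of the delay. We do not claim that the error in Theorem \ref{main}(i) is always bounded.

\subsection{Strategy of the proof}

The proofs in \cite{HNRR,Sh} replace the non-linearity by a Dirichlet condition on a moving boundary. Without \eqref{holder}, the absorption $\mu h(-\log u)$ is felt far ahead of the front. We therefore use $-\log u$ as a coordinate, as in the classical hodograph transformation, which turns the absorption into a fixed potential. In Section \ref{sec.lin} we combine this with correctors, in the spirit of \cite{Ev,HNRR,Sh}, to reach an effective equation without periodic coefficients. Its barriers are described in Section \ref{sec.res} and constructed in Sections \ref{sec.heat} and \ref{sec.wkb}. Section \ref{sec.main} deduces the theorems. When $h$ is not monotone it may oscillate on scales shorter than the period, so there we compare the barriers with a time average of $u$.

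We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when $A\lesssim B\lesssim A$.

\section{Linearization and the effective equation}\label{sec.lin}

\subsection{Exponential solutions}

It is standard that $\gamma$ and $\psi$ are analytic in $(p,\eta)$. Moreover $\gamma(\cdot)$ is even, positive and of quadratic growth, with $D^2\gamma>0$, and $\partial_\eta\gamma(p,0)=-\sigma\kappa$. The function $p'\mapsto\gamma(p')-w^*p'\cdot e$ attains its minimum $0$ at $p$. Hence
\[
\nabla\gamma(p)=w^*e,\qquad \omega:=\gamma(p)=w^*p\cdot e .
\]
Put
\[
\xi_{p',\eta}=p'\cdot x-\gamma(p',\eta)t-\log\psi_{p',\eta}(x),\qquad \xi=\xi_{p,0},\qquad \cL=\Delta-2\nabla\xi\cdot\nabla .
\]
If $U$ solves the equation in \eqref{kpp} and $0<U<1$, then $v=e^\xi U$ satisfies
\begin{equation}\label{v}
v_t-\cL v=-\mu\,h(W)\,v,\qquad W=-\log U .
\end{equation}
Choose a matrix $B$ with first row $p$ and $BD^2\gamma(p)B^T=2\sigma\,\mathrm{Id}$, and let $\zeta=B\nabla_{p'}\xi_{p',0}|_{p'=p}$. Up to periodic functions of $x$, we have $\zeta=B(x-w^*te)$ and $\zeta_1=\xi$. Differentiating $(\partial_t-\cL)e^{\xi-\xi_{p',0}}=0$ once and twice in $p'$ gives periodic functions $\chi_{ij}$ such that
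\begin{equation}\label{zeta}
(\partial_t-\cL)\zeta=0,\qquad \cL\chi_{ij}=\sigma\delta_{ij}-\nabla\zeta_i\cdot\nabla\zeta_j .
\end{equation}
For small $(g,\eta)\in\R^n\times\R$ write
\[
\xi-\xi_{p-B^Tg,\eta}=g\cdot\zeta+\sigma\hat H(g,\eta)\,t+\cC(x,g,\eta).
\]
Then $\cC$ is smooth and periodic in $x$, both $\cC$ and $\nabla_g\cC$ vanish at $(g,\eta)=0$, and
\begin{equation}\label{cell}
\cL\cC+|\nabla_x(g\cdot\zeta+\cC)|^2=\sigma\hat H(g,\eta)+\mu\eta .
\end{equation}
Our effective Hamiltonian is the analytic function
\begin{equation}\label{H}
H(g,\eta)=(1+g_1)\,\hat H\Big(\frac g{1+g_1},\eta\Big)=|g|^2-\kappa\eta+O(|g|^3+|g||\eta|+\eta^2).
\end{equation}

\subsection{Two rough bounds}

Let $I$ be the Legendre transform of $\gamma(\cdot)$. The next lemmas hold for any datum as in \eqref{kpp}.

\begin{lemma}\label{growth}
For $t\ge1$ and $x\in\R^n$, we have $u(t+s,x)\ge c\,u(t,x)$ if $s\ge1$, and $u(t+s,x)\ge1-\eps$ if $s\ge C|\log u(t,x)|+C_\eps$.
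\end{lemma}
\begin{proof}
Let $\mu_0=\min\mu$. Take the principal Dirichlet eigenfunction $\phi$ of $-\Delta$ in a ball around $0$, so large that the eigenvalue is below $\mu_0/4$. Extend $\phi$ by zero, and normalize it so that $f(s)\ge s/2$ on $[0,\max\phi]$. By the Harnack inequality, $u(t+1,\cdot)\ge c\,u(t,x)\phi(\cdot-x)$. The function $\min\{1,c\,u(t,x)e^{\mu_0s/4}\}\phi(\cdot-x)$ is a sub-solution. Finally, the solution of $U_t=\Delta U+\mu_0f(U)$ with datum $\phi$ tends to $1$ locally uniformly \cite{AW}.
\end{proof}

We denote by $u_*$ the solution whose datum is a small multiple of $\phi$ lying below $u(1,\cdot)$. It is non-decreasing in time.

\begin{lemma}\label{ld}
Let $\delta>0$ and let $x/t$ stay in a compact subset of $\R^n\setminus\{0\}$. For large $t$,
\[
\min\{\tfrac12,\,e^{-tI(x/t)-\delta t}\}\le u(t,x)\le Ce^{-tI(x/t)} .
\]
\end{lemma}
\begin{proof}
The upper bound is $u\le Ce^{-\xi_{p',0}}$ with $p'=\nabla I(x/t)$.

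Suppose that $I(x/t)\ge\iota>0$. Apply the Feynman--Kac formula to \eqref{v}, with $p'$ in place of $p$, between the times $\eps t$ and $t$. By \eqref{zeta} for $p'$, the diffusion $X_s$ started at $x$ equals $(t-s)x/t+O(1)$ plus a martingale of variance $O(t)$. With probability at least $\frac12$, it thus stays within $C\sqrt t$ of $(t-s)x/t$. Along such paths the upper bound gives $W\ge\iota\eps t/2$, so $h(W)=o(1)$. At their endpoints $u(\eps t,\cdot)\ge e^{-C\eps t}$, by comparison with the heat equation. Since $\eps$ is arbitrary, $u(t,x)\ge e^{-tI(x/t)-o(t)}$.

If $I(x/t)<\iota$, choose $t'<t$ with $I(x/t')=2\iota$. Then $t'\asymp t$, $t-t'\ge c(2\iota-I(x/t))t$ and $u(t',x)\ge e^{-3\iota t}$. Take $\iota$ much smaller than $\delta$. If $I(x/t)\ge-\delta/2$, the first part of Lemma \ref{growth} gives the claim. Otherwise its second part gives $u(t,x)\ge\frac12$.
\end{proof}

\subsection{The effective equation}

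Write $\tau=\sigma t$, $Z=(z,y)\in\R\times\R^{n-1}$ and $r=|Z|$. Given a number $w_0$ and a function $F(\tau,Z)$ with $|F_z|\le\frac12$, we attach to $(t,x)$ the point $Z$ defined by
\begin{equation}\label{hodo}
\zeta(t,x)=\big(z+w_0+F(\tau,Z),\,y\big).
\end{equation}
Let $\hat F(\tau,\zeta)=F(\tau,Z)$. Given also a function $\eta(z)\ge0$, set
\[
\bar Y(t,x)=\hat F+\cC(x,\nabla\hat F,\eta(z))+\sum_{i,j}\chi_{ij}(x)\,\partial_{ij}\hat F .
\]
We shall compare $u$ with $e^{\bar Y-\xi}$. Define
\begin{align*}
\cR[F]&=F_\tau-\Delta F-H(\nabla F,\eta(z)),\\
\cE[F]&=\big(|\nabla F|+|F_\tau|+|\nabla^2F|+\eta\big)|\nabla^2F|+|\nabla^3F|+|\nabla^4F|+|\nabla F_\tau|+|\nabla^2F_\tau| .
\end{align*}

\begin{lemma}\label{twoscale}
There is $C_0=C_0(\mu,e)$ with the following property. If $\eta,\eta',\eta''$ and the derivatives of $F$ occurring in $\cE[F]$ are bounded by $\eps_0\le1/C_0$, then
\begin{gather}
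|\xi-\bar Y-z-w_0|\le C_0,\qquad |\bar Y_t|+|\nabla\bar Y|\le C_0\eps_0,\label{level}\\
\Big|\frac{1+F_z}\sigma\big(\bar Y_t-\cL\bar Y-|\nabla\bar Y|^2+\mu\eta\big)-\cR[F]\Big|\le C_0\big(\cE[F]+|\eta'|+|\eta''|\big).\notag
\end{gather}
\end{lemma}
\begin{proof}
The bounds \eqref{level} follow from the definitions. By \eqref{zeta},
\[
(\partial_t-\cL)\hat F-\sum(\cL\chi_{ij})\partial_{ij}\hat F=\sigma(\hat F_\tau-\Delta\hat F).
\]
If the arguments $g=\nabla\hat F$ and $\eta$ of $\cC$ are frozen, \eqref{cell} contributes $-\sigma\hat H(\nabla\hat F,\eta)-\mu\eta$. The remaining terms arise from differentiating $g$, $\eta$ or $\partial_{ij}\hat F$, or from the part $\nabla\chi_{ij}\,\partial_{ij}\hat F$ of $\nabla\bar Y$. Since $\nabla_x\cC$, $\nabla_g\cC$ and $\nabla_x\nabla_g\cC$ are $O(|g|+\eta)$, these terms are $O(\cE[\hat F]+|\eta'|+|\eta''|)$.

By \eqref{hodo}, $(\hat F_\tau,\nabla\hat F)=(F_\tau,\nabla F)/(1+F_z)$. Further differentiation gives $\nabla^2\hat F=\nabla^2F+O(|\nabla F||\nabla^2F|)$ and $\cE[\hat F]\lesssim\cE[F]$. Now multiply by $(1+F_z)/\sigma$ and use the definition of $H$.
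\end{proof}

\section{Barriers for the effective equation: the main results}\label{sec.res}

We work in the regions $\Omega=\{\tau\ge\tau_0,\ z\ge\ell,\ r\le\delta_0\tau\}$. Upper signs always refer to upper barriers, and lower signs to lower ones.

\begin{defn}
Let $\eta$, $\ell$, $\eps_0>0$ and $\vartheta\ge0$ be given. A function $F$ is an upper or lower barrier if the following hold in $\Omega$ whenever $\delta_0$ is small and then $\tau_0$ is large.
\begin{enumerate}
\item[(B1)] $\eta,\eta',\eta''$ and the derivatives occurring in $\cE[F]$ are bounded by $\eps_0$.
\item[(B2)] $\pm\cR[F]>C_0\cE[F]-4\kappa C_0(|\eta'|+|\eta''|)-\vartheta\eta$.
\item[(B3)] $|F|\le\delta_0^2\tau$, and $\pm(F+r^2/4\tau)\ge\delta_0^3|\log\delta_0|\,\tau$ where $r\ge\delta_0\tau/2$.
\item[(B4)] For a lower barrier and any given $j$, we have $F_z\ge1/(2z)$ and $|F_\tau|+|\nabla_yF|\le1/j$ where $z\le j$. Here $\delta_0$ and $\tau_0$ may depend on $j$.
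\end{enumerate}
\end{defn}

By Lemma \ref{twoscale}, there is $C_1=C_1(\mu,e)$ such that every barrier satisfies
\begin{equation}\label{strict}
\pm\big(\bar Y_t-\cL\bar Y-|\nabla\bar Y|^2+\mu\eta^\pm\big)>0,\qquad
\eta^\pm=\eta\pm C_1(|\eta'|+|\eta''|+\vartheta\eta).
\end{equation}

\begin{prop}\label{barriers}
Let $a=\kappa\eta\ge0$ be $C^2$ on $[0,\infty)$ and tend to $0$, and let $\eps_0>0$. Upper and lower barriers exist for all $\ell\ge\ell_0$ in each of the following cases.
\begin{enumerate}
\item[(G)] A small $\delta>0$ is given, $\vartheta=0$, and $\|a\|_{C^2}\le a_0$.
\item[(H)] $\vartheta>0$ is given, $\|a\|_{C^2}\le a_0$, and $z\int_z^\infty a\le1$ for all $z$.
\item[(M)] $\vartheta=0$, $a$ is non-increasing, and $a,a',a''=O(z^{-\theta})$ for some $\theta>1$.
\end{enumerate}
In cases (G) and (H), the positive constants $\ell_0,a_0$ do not depend on $a$. For fixed $z$,
\begin{equation}\label{value}
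|F(\tau,z,y)+D_a(\tau)|\le C_n\delta D_a(\tau)+C|y|^2/\tau+O(1).
\end{equation}
In cases (H) and (M) this holds with $\delta=0$, and $D_a=O(\tau^{1/3})$.
\end{prop}

\begin{prop}\label{wkb}
Let $\eta=Az^{-\theta}$ with $0<\theta<2$, let $\eps_0>0$ and $\vartheta=0$. Upper and lower barriers exist for all large $\ell$. For fixed $z$ they satisfy $|F|\lesssim\tau^\beta+|y|^2/\tau$, and $F\to-\infty$ if $y$ is bounded. Moreover, fix $y_e\in\R^{n-1}$. If $d=O(\tau^\beta)$ and
\[
d=-F(\tau,z,d\,y_e+O(1))+O(1),
\]
then $d$ is given by \eqref{expansion} up to $O(1)$, with coefficients that depend only on $\mu,e,A,\theta,y_e$.
\end{prop}

We also need to know how $\Lambda_a$ depends on $a$.

\begin{prop}\label{stab}
Let $a\ge0$ be Lipschitz and tend to $0$, and let $h_0$ be a positive multiple of $h$.
\begin{enumerate}
\item[(a)] As $\tau\to\infty$, $\Lambda_a-\frac32\log\tau$ stays bounded if $\int_0^\infty za<\infty$, and tends to $+\infty$ otherwise.
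\item[(b)] For $c>0$ and $\tau\ge1$, $\Lambda_{ca}$ lies between $\Lambda_a$ and $c\Lambda_a$.
\item[(c)] Suppose that $a=\rho*h_0$ for large $z$, where $\rho$ is a probability measure on $\R$ with exponentially decaying tails. Then $\Lambda_a/\Lambda_{h_0}\to1$. If $h$ is non-increasing and $O(z^{-\theta})$ with $\theta>1$, then $\Lambda_a=\Lambda_{h_0}+O(1)$.
\item[(d)] If $h$ is non-increasing and $h_0=cz^{-2}$ for large $z$, then $\Lambda_{h_0}=(1+\sqrt{1/4+c})\log\tau+O(1)$.
\end{enumerate}
\end{prop}

\section{Proof of the theorems assuming the barriers}\label{sec.main}

\subsection{Averaging in time}

For a solution $U$ with values in $(0,1)$ and $T>0$, let
\[
\tilde U(t,x)=\frac\omega T\int_0^{T/\omega}e^{\omega s}U(t-s,x)\,ds .
\]
For $T=0$ let $\tilde U=U$. Then $\tilde v=e^\xi\tilde U$ is the average of $v$ over $[t-T/\omega,t]$, and $\tilde Y=\log\tilde v$ solves
\begin{equation}\label{avg}
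\tilde Y_t-\cL\tilde Y-|\nabla\tilde Y|^2+\mu\fh=0 .
\end{equation}
Here $\fh\in[0,1]$ is the average of $h(W)$ over the same interval, with weight $v$.

We shall use the following compactness argument twice. Let $U_j$ be solutions on longer and longer time intervals ending at $t_j$. Suppose that $\tilde v_j(t_j,x_j)\le b_j$ and $b_je^{-\xi(t_j,x_j)}\to0$. Divide $v_j$ by $b_j$, and translate in time and by a lattice vector, so that along a subsequence $t_j=0$ and $x_j\to x_\infty$.

For each small $\eps>0$ there is a time in $[-\eps,0]$ at which $v_j(\cdot,x_j)\le C/\eps$. By the Harnack inequality the $v_j$ are locally bounded in $\{t<0\}$, so $U_j\to0$ there. Since $f$ is Lipschitz, Schauder estimates give a subsequence that converges in $C^{1,2}_{loc}(\{t<0\})$ to a solution $v_\infty\ge0$ of $v_t=\cL v$. Moreover $1\ge\tilde v_j(0,x_j)\ge e^{-C\eps}(e^{\eps\cL}\tilde v_j(-\eps))(x_j)$. Apply Fatou's lemma, bound $\tilde v_\infty(-\eps)$ from below by $e^{(s-\eps)\cL}\tilde v_\infty(-s)$, and let $\eps\to0$. This gives
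\begin{equation}\label{mean}
\big(e^{s\cL}\tilde v_\infty(-s)\big)(x_\infty)\le1\qquad\text{for all }s>0 .
\end{equation}

\begin{lemma}\label{averaging}
Given $T>2$ and $\vartheta>0$, there is $\eps_1>0$ with the following property. Suppose that on $[t_1-1/\eps_1,t_1]\times B_{1/\eps_1}(x_1)$ we have $|\bar Y_t|+|\nabla\bar Y|\le\eps_1$ and $\pm(\bar Y-\tilde Y)\ge0$, with equality at $(t_1,x_1)$. Suppose that $w=-\log\tilde U(t_1,x_1)\ge1/\eps_1$ and, for the lower sign, that $U_t\ge0$ everywhere. Then
\[
\pm\Big(\fh(t_1,x_1)-\frac{1\mp\vartheta}T\int_{w\pm1}^{w+T\mp1}h\Big)\ge0 .
\]
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $\eps_1\to0$, and pass to the limit as above with $b_j=\tilde v_j(t_j,x_j)$. For the lower sign, $\tilde v_\infty\ge1$, so \eqref{mean} gives $\tilde v_\infty\equiv1$. For the upper sign, $\tilde v_j\le1+o(1)$ locally up to $t=0$, so the $\tilde v_j$ are equicontinuous up to $t=0$. The strong maximum principle then gives $\tilde v_\infty\equiv1$ again.

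Thus $v_\infty$ is $T/\omega$-periodic in time, with mean one at each $x$. It is bounded by the Harnack inequality. Some limit of its lattice translates attains $\sup v_\infty$, and is therefore constant. Hence $\sup v_\infty=1$, and $v_\infty\equiv1$.

Fix a small $\eps>0$. At the points $(-s,x_j)$ with $\eps\le s\le T/\omega$ we now have, uniformly,
\[
v_j\to1,\qquad W_t\to-\omega,\qquad W-w-\omega s\to0 .
\]
For the upper sign, discard the times $s<\eps$ in the integral of $h(W)v_j$ and change variables from $s$ to $W$. This proves the inequality for large $j$.

For the lower sign we must also treat $0\le s\le\eps$. At the contact point $\tilde Y_t\le\bar Y_t$, so $v_j(0,x_j)\le v_j(-T/\omega,x_j)+o(1)=1+o(1)$. Since $U_t\ge0$, it follows that $v_j(-s,x_j)\le e^{\omega\eps}+o(1)$. Next, taking difference quotients shows that the non-negative function $e^\xi U_t=-W_tv$ is a super-solution for $\partial_t-\cL+C$. After normalization it tends to $\omega$ locally uniformly at time $-2\eps$. It is therefore at least $\omega e^{-2C\eps}-o(1)$ at $(-s,x_j)$. So on the whole segment,
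\[
\omega v_j\le(1+C\eps+o(1))|W_t|,\qquad w-o(1)\le W\le w+T+o(1).
\]
The same change of variables completes the proof.
\end{proof}

\subsection{The comparison}

Let $\cO$ be the set of points $(t,x)$ for which \eqref{hodo} has a solution with $(\tau,Z)\in\Omega$. It is closed, and bounded on bounded time intervals. For $T>2C_0+2$, put
\[
h_T^\pm(w)=\frac1T\int_{w\pm(C_0+1)}^{w+T\mp(C_0+1)}h .
\]

\begin{prop}\label{compare}
Assume that one of the following holds for $z\ge\ell$.
\begin{enumerate}
\item[(a)] $T=0$, $h$ is non-increasing, and $\pm(h(z\mp C)-\eta^\pm(z))\ge0$ for a given constant $C$.
\item[(b)] $T>2C_0+2$, $\vartheta>0$, and $\pm((1\mp\vartheta)h_T^\pm(z+w_0)-\eta^\pm(z))\ge0$. For the upper sign, $\eta=0$ on $[\ell,4\ell]$.
\end{enumerate}
Let $\eps_0$ be small and then $\ell$ large. Let $w_0=-3\ell$ for the upper sign, and let $w_0$ be large for the lower sign. None of these thresholds depends on $\eta$ or $F$. If $F$ is a barrier, then for suitable $\delta_0$, as small as we wish, and $\tau_0$, we have
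\[
\pm(\bar Y-\tilde Y)>0\quad\text{in }\cO .
\]
Here $U$ is a time translate of $u$ for the upper sign, and of $u_*$ for the lower sign.
\end{prop}
\begin{proof}
Let $t_0=\tau_0/\sigma$. We take $U(t)=u(t-t_0+1+T/\omega)$, respectively $U(t)=u_*(t+t_*)$ with $t_*>0$ chosen last. By \eqref{level}, $e^{\bar Y-\xi}\asymp e^{-z-w_0}$.

\textbf{The far layer $r\ge\delta_0\tau/2$.} Expand $I$ at $w^*e$ and use (B3) and \eqref{hodo}:
\[
tI(x/t)=\zeta_1+\frac{|\zeta|^2}{4\tau}+O(\delta_0^3\tau)=z+F+\frac{r^2}{4\tau}+O(\delta_0^3\tau).
\]
Hence $\pm(tI(x/t)-z)\ge\delta_0^3\tau$. The upper bound of Lemma \ref{ld} survives a delay in time, because $\gamma>0$. The lower bound for $u_*$ survives an advance in time, by monotonicity. So the inequality holds in this layer if $\tau_0$ is large, whatever $t_*$ is.

\textbf{The initial layer $t\le(1+\delta_0)t_0$.} For the upper sign, $\tilde U\le Ce^{-p\cdot x+\omega\delta_0t_0}\le e^{-\omega t_0/2}$, whereas $e^{\bar Y-\xi}\ge e^{-C\delta_0t_0}$. For the lower sign, $e^{\bar Y-\xi}<\frac12$, and we choose $t_*$ so that $\tilde U\ge\frac12$ in this layer.

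Suppose that the inequality fails, and let $(t_1,x_1)\in\cO$ be a point where it does, with $t_1$ minimal.

\textbf{The back layer $z\le2\ell$.} For the upper sign this case cannot occur, since $e^{\bar Y-\xi}\ge e^{\ell-C_0}>e^T\ge\tilde U$ there. For the lower sign, suppose that it occurs for a sequence of barriers with $\ell$ fixed and $w_0\to\infty$. For the $j$-th one we choose $\delta_0,\tau_0$ so that (B4) holds and $\delta_0\tau_0\ge j$. Apply the compactness argument with $b_j=e^{\bar Y(t_1,x_1)}$.

Consider an earlier point at a fixed distance from $(t_1,x_1)$, at which $\zeta_1-\zeta_1(t_1,x_1)=\lambda$ is large. By \eqref{hodo} and (B4), for large $j$ it belongs to $\cO$, has $z\ge\lambda/2$, and satisfies $\bar Y-\bar Y(t_1,x_1)\ge\frac12\log(\lambda/\ell)-C$. Therefore $\tilde v_\infty\to\infty$ as $\zeta_1\to\infty$, uniformly in $t<0$. Now let $X_s$ be the diffusion generated by $\cL$. By \eqref{zeta}, $\zeta_1(-s,X_s)$ is a martingale whose quadratic variation is asymptotic to $2\sigma s$. By the central limit theorem it exceeds any fixed number with probability tending to $\frac12$. This contradicts \eqref{mean}.

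\textbf{The interior.} The point $(t_1,x_1)$ now lies outside the three layers, so a cylinder of size $c\ell$ around it is contained in $\cO$. Thus $\bar Y$ touches $\tilde Y$ there for the first time. By \eqref{strict} and \eqref{avg},
\begin{equation}\label{contra}
\pm(\fh-\eta^\pm)<0\quad\text{at }(t_1,x_1).
\end{equation}
Also $|w-z-w_0|\le C_0$, where $w=-\log\tilde U(t_1,x_1)$. In case (a), $\fh=h(w)$, and \eqref{contra} contradicts the hypothesis once $|w_0|\ge C+C_0$. In case (b) with the upper sign, \eqref{contra} forces $\eta^+>0$, so $z\ge4\ell$. For both signs, then, $w\ge\ell-C_0$. Lemma \ref{averaging} applies and contradicts \eqref{contra}.
\end{proof}

\subsection{The position of the front}\label{position}

Let $x=Re$ with $R$ large, and write $d=p\cdot e\,(w^*t-R)$. Then $\zeta=(-d,\,d\,y_e)+O(1)$, for a vector $y_e$ that depends only on $B$ and $e$. Let $F$ be a barrier from Proposition \ref{barriers} or \ref{wkb}, and let $y$ denote the last $n-1$ components of $\zeta$. The quantity $\zeta_1-4\ell-w_0-F(\sigma t,4\ell,y)$ is positive when $d=0$, and negative when $d=c\delta_0t$ with $c$ small. So at some intermediate time $t_R$, the point $(t_R,Re)$ lies in $\cO$ and has $z=4\ell$. At that time
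\begin{equation}\label{lag}
d=-F(\sigma t_R,4\ell,d\,y_e+O(1))+O(1).
\end{equation}
Since $d^2/t_R\le\delta_0d$, we first get $d\lesssim D_a$, or $d\lesssim t_R^\beta$. It follows that
\begin{itemize}
\item $d=(1+O(\delta))D_a(\sigma t_R)$ in case (G), because $D_a=o(\tau)$ by Lemma \ref{heat} below;
\item $d=D_a(\sigma t_R)+O(1)$ in cases (H) and (M);
\item $d$ is given by \eqref{expansion} at $t_R$, up to $O(1)$, in the case of Proposition \ref{wkb}.
\end{itemize}
Proposition \ref{compare} gives a time $t_R+O(1)$ at which $u(\cdot,Re)\le\frac12$ for an upper barrier, and $u(\cdot,Re)\ge c>0$ for a lower one.

Let $D$ satisfy $D'\to0$, as all the functions above do, and put $X(t)=w^*t-D(t)/(p\cdot e)$. Suppose that a lower barrier gives $d\le D(t_R)+O(1)$, that is, $R\ge X(t_R)-O(1)$. Then $R\le X(t)-L$ implies $t-t_R\ge L/(2w^*)-O(1)$. Lemma \ref{growth} yields $(\mathrm L_D)$, and it also covers bounded $R$. Suppose instead that an upper barrier gives $d\ge D(t_R)-O(1)$. Then $R\ge X(t)+L$ implies $t_R-t\ge L/(2w^*)-O(1)$. For large $L$, Lemma \ref{growth} rules out $u(t,Re)>\eps$, and so $(\mathrm U_D)$ holds.

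It remains to choose $\eta$.

\subsection{General non-linearities}

Fix a small $\delta>0$. Take $\rho^+\in C_c^\infty(0,1)$ with $0\le\rho^+\le1-\delta$ and mass at least $1-2\delta$. Take a smooth positive $\rho^-$ of mass at most $1+4\delta$, which is at least $1+\delta$ on $[-\delta,1+\delta]$ and is a multiple of $e^{-|s|}$ for large $|s|$. Let $h_-=h$, and let $h_+$ be measurable, with $0\le h_+\le h\mathbf 1_{[z_0,\infty)}$. Set
\[
\eta(z)=\int\rho^\pm(s)\,h_\pm(z+w_0+Ts)\,ds .
\]
For the upper sign and large $T$, we have $\eta\le(1-\delta)h_T^+(\cdot+w_0)$ and $|\eta'|+|\eta''|\le C_\delta T^{-1}h_T^+(\cdot+w_0)$. For the lower sign, $\eta\ge(1+\delta)h_T^-(\cdot+w_0)$ and $|\eta'|+|\eta''|\le C_\delta T^{-1}\eta$. So the inequality in Proposition \ref{compare}(b) holds for some $T$ and $\vartheta$ that depend only on $\delta,\mu,e$. We then fix $\eps_0$ and $\ell$. Finally we take $z_0$, respectively $w_0$, large. This makes $\|\eta\|_{C^2([0,\infty))}$ small and ensures the remaining hypotheses.

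\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $h_+=h\mathbf 1_{[z_0,\infty)}$ and use case (G). For both signs, Proposition \ref{stab}(b),(c) gives $D_a=(1+O(\delta))D_{\kappa h}$ at large times. Since $\delta$ is arbitrary, Section \ref{position} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Suppose that $\int zh<\infty$, and take $h_+=0$. For the lower sign, $\int_0^\infty za\le1$ if $w_0$ is large. Case (H) applies for both signs, and $D_a=(\frac n2+1)\log\tau+O(1)$ by Proposition \ref{stab}(a).

Suppose that $\int zh=\infty$. Let $z_0\ge3\ell$ be a large power of $2$. On each dyadic interval $J\subset[z_0,\infty)$, let $h_+$ be a multiple of $h$ with $\int_Jzh_+=\min\{1/(8\kappa),\int_Jzh\}$. Then $w\int_w^\infty h_+\le1/(2\kappa)$ for $w\ge z_0$, so $z\int_z^\infty a\le1$. On the other hand $\int za=\infty$. Case (H) gives $(\mathrm U_D)$ with $D(t)=D_a(\sigma t)$. By Proposition \ref{stab}(a), $D-(\frac n2+1)\log t\to\infty$, which is incompatible with a delay $(\frac n2+1)\log t+O(1)$.
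\end{proof}

\subsection{Monotone non-linearities}

Note that $f(s)/s$ is non-increasing exactly when $h$ is.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\rho(s)=s^2e^{-s/\lambda}/(2\lambda^3)$ and $\eta(z)=\int_0^\infty\rho(s)h(z\pm s)\,ds$. With $\bar\rho(s)=\int_s^\infty\rho$, we have
\[
\pm(h-\eta)(z)=\int_0^\infty\bar\rho(s)|h'(z\pm s)|\,ds,\qquad
(|\eta'|+|\eta''|)(z)\le\int_0^\infty(\rho+|\rho'|)(s)\,|h'(z\pm s)|\,ds .
\]
Since $\rho+|\rho'|\le C\bar\rho/\lambda$, hypothesis (a) of Proposition \ref{compare} holds for large $\lambda$ and $\vartheta=0$. We conclude by case (M), Proposition \ref{stab}(c) and Section \ref{position}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
For $\theta>2$ use Theorem \ref{iff}. For $\theta=2$ use Theorem \ref{main}(ii) and Proposition \ref{stab}(d). For $\theta<2$ take $\eta=Az^{-\theta}$. Then $\eta^\pm=Az^{-\theta}(1+O(1/z))$, so hypothesis (a) of Proposition \ref{compare} holds. Proposition \ref{wkb} and Section \ref{position} give \eqref{expansion}.
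\end{proof}

\section{The heat equation with absorption on a half-line -- proofs}\label{sec.heat}

\subsection{Heat kernel bounds}

Let $a\ge0$ be Lipschitz and tend to $0$. Put $V(\tau,z)=\partial_{z'}G_a(\tau,z,0)$ and $\Lambda=\Lambda_a$. Then $V(\cdot,z)$ is the density of the hitting time of $0$ for the diffusion generated by $\partial_z^2$ and killed at rate $a$. Let $\Phi''=a\Phi$ with $\Phi(0)=0$, $\Phi'(0)=1$. The functions $k=V_z/V$, $q=V_\tau/V$ and $b=\Phi'/\Phi$ satisfy
\begin{equation}\label{riccati}
k_z+k^2=a+q,\qquad b'+b^2=a,\qquad b\ge1/z .
\end{equation}
In case (M) we may assume $\theta<2$, and in case (H) we set $\theta=3/2$. In this section $\beta$ is any fixed number in $(\frac{2-\theta}{2+\theta},\frac13)$.

\begin{lemma}\label{heat}
\begin{enumerate}
\item[(a)] $\Lambda$ is increasing and concave. Both $\Lambda$ and $\sup_{1\le z\le\tau}|\log V+z^2/4\tau|$ are $o(\tau)$. In cases (H) and (M) they are $o(\tau^\beta)$.
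\item[(b)] $-\Lambda'(\tau)\le q\le z^2/\tau^2$. In particular $e^\Lambda V\to\Phi$ in $C^1_{loc}$ as $\tau\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the spectral theorem, $e^{-\Lambda}$ is the Laplace transform of a measure on $[0,\infty)$. So it is decreasing and log-convex. Let $\mathsf B$ be the Brownian bridge in $\R^3$, with generator $\Delta$, from $(z,0,0)$ to $0$ in time $\tau$. The Feynman--Kac formula gives
\begin{equation}\label{fk}
V(\tau,z)=\frac{z\,e^{-z^2/4\tau}}{\sqrt{4\pi}\,\tau^{3/2}}\ \E\exp\Big(-\int_0^\tau a(|\mathsf B_s|)\,ds\Big).
\end{equation}
For $z=0$ the expectation equals $e^{\Lambda_0-\Lambda}$. With $s_*=\min\{s,\tau-s\}$, the density of $|\mathsf B_s|$ at $z'$ is at most $Cs_*^{-1/2}\min\{1,z'^2/s_*\}$. Hence $\E\,a(|\mathsf B_s|)\to0$ as $s_*\to\infty$, uniformly in $z$. In case (H) it is $O(1/s_*)$. Jensen's inequality gives the corresponding claims.

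In case (M), first shift the second coordinate of $\mathsf B$ by $\phi(s)=s_*^{2/(2+\theta)}$. An isotropic Gaussian vector $\mathsf X$ in $\R^3$ satisfies $\E|\mathsf X|^{-\theta}\lesssim|\E\mathsf X|^{-\theta}$. By the Cameron--Martin formula and Jensen's inequality, minus the logarithm of the expectation in \eqref{fk} is at most $C\int_0^\tau(\phi'^2+\phi^{-\theta})\lesssim\tau^{(2-\theta)/(2+\theta)}$.

(b) By the Karlin--McGregor theorem \cite{KM}, for $x'<x$ and $z'<z$,
\[
G_a(\tau,x,z)\,G_a(\tau,x',z')\ge G_a(\tau,x,z')\,G_a(\tau,x',z).
\]
Divide by $x'$, let $x'\to0$, and integrate against $V(s,x)\,dx$. This shows that $V(\tau+s,z)/V(\tau,z)$ is non-decreasing in $z$. Hence $q(\tau,z)\ge q(\tau,0+)=-\Lambda'(\tau)$.

For $\lambda>0$, let $\phi$ be the positive decaying solution of $\phi''=(a+\lambda)\phi$. It satisfies $\phi'/\phi\le-\sqrt\lambda$. For the diffusion generated by $\partial_z^2+2(\phi'/\phi)\partial_z$ and started at $z$, the hitting time of $0$ thus has mean at most $z/(2\sqrt\lambda)$. Its density is $e^{-\lambda\tau}V(\tau,z)\phi(0)/\phi(z)$. R\"osler \cite{Ro} proved that hitting times of points by one-dimensional diffusions have unimodal laws. So if $q(\tau,z)>\lambda$, this density is non-decreasing on $(0,\tau)$, and the mean is at least $\tau/2$. Thus $\lambda\le z^2/\tau^2$.

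The last claim follows from $V_{zz}=(a+q)V$, since $q\to0$ locally uniformly.
\end{proof}

We now define a function of time $E$ and a function of space $m$:
\[
\begin{array}{lll}
\text{(G)}\quad& E=2\Lambda(\tau/2)+\log\tau,\quad& m=1/z+(\sup a)^{1/2};\\
\text{(H)}& E=\tau^\beta,& m=1/z;\\
\text{(M)}& E=\tau^\beta,& m=b .
\end{array}
\]
Put $Q=E'+r^2/\tau^2$ and $M=m+\sqrt Q$. By concavity of $\Lambda$, for large $\tau$ we have $E'\ge\Lambda'(\tau/2)+1/\tau$, and $E'\to0$. In cases (G) and (H) the constants below are independent of $a$, although the time from which the estimates hold is not.

\begin{lemma}\label{grad}
We have $m\ge1/z$ and $-m^2\le m'\le0$. In case (M), $a\le m^2$, and $m\lesssim z^{-\theta/2}$ for $z\ge1$. For large $\tau$, $|k|\lesssim M$, and in cases (H) and (M) also $k\ge m-C\sqrt Q$. Where $M$ is small, $|q_z|+|q_{zz}|\lesssim MQ$.
\end{lemma}
\begin{proof}
In case (M), $(\Phi^2b')'=\Phi^2a'\le0$ and $\Phi^2b'\to-1$ at $0$. So $b'<0$ and $a\le b^2$. Equation \eqref{riccati} on $[z/2,z]$ gives $b\le2/z+a(z/2)^{1/2}$.

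In case (H), the function $\bar b=b+\int_z^\infty a$ has derivative $-b^2$. If $\bar b(z)\ge4/z$, then $b\ge\bar b/2$ on $[z/2,z]$, and so $\bar b(z)\le8/z$. Thus $m\le b\le8m$ in both (H) and (M).

In case (G), $k$ is finite on $(0,2z]$ and satisfies $k_z\le\sup a+4z^2/\tau^2-k^2$ there. This gives $|k|\lesssim M$.

In the other two cases we may take $y=0$. The difference $\phi=b-k$ vanishes at $0$ and solves $\phi_z=-q-2b\phi+\phi^2$. The upper bound on $q$ gives $\phi\ge-z/\tau$. If $m(z)^2\ge E'$, the constant $\sqrt{E'}$ is a super-solution on $(0,z]$, so $\phi(z)\le\sqrt{E'}$. Otherwise $b\le8\sqrt Q$ and $q\le4Q$ on $[z,z+Q^{-1/2}]$, where $Q$ is evaluated at $z$. Then $\phi$ would blow up in this interval unless $\phi(z)\le C\sqrt Q$. Hence $|k-b|\lesssim\sqrt Q$.

Finally, $q_\tau=q_{zz}+2kq_z$. On the backward parabolic cylinder of radius $1/(2M)$ we have $|k|\lesssim M$ and $|q|\lesssim Q$. The rescaled interior gradient estimate gives $|q_z|\lesssim MQ$ on the cylinder of half that radius. The function $q_z$ solves a parabolic equation with bounded coefficients, so the same estimate at unit scale bounds $q_{zz}$.
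\end{proof}

\subsection{Proof of Proposition \ref{barriers}}

The function $Y=\log V-|y|^2/4\tau-\frac{n-1}2\log\tau$ solves $Y_\tau=\Delta Y+|\nabla Y|^2-a$. We take $F=Y\pm P$. With $\cD=\partial_\tau-\Delta-2\nabla Y\cdot\nabla$,
\begin{equation}\label{FP}
F_\tau-\Delta F-|\nabla F|^2+a=\pm\cD P-|\nabla P|^2 .
\end{equation}
Let $S=-Y-r^2/8\tau+E$ and $N=|\nabla S|^2+a+Q$, so that $N\asymp k^2+a+Q$. A direct computation gives
\begin{equation}\label{DS}
\cD S=|\nabla S|^2+a+\frac{r^2}{16\tau^2}+\frac n{4\tau}+E'\ge\frac N{16}.
\end{equation}

\textbf{Choice of $P$.} In case (G) we take $P=\delta S$. Then
\begin{equation}\label{PG}
\cD P\ge\delta N/16,\qquad|\nabla P|^2\le\delta^2N .
\end{equation}
In cases (H) and (M), fix $\alpha\in(1,\frac32)$ with $\alpha(1-\beta)>1$ and $(2\alpha-1)\theta>2$, and take
\[
P=C'\tau^{1-\alpha}S^\alpha+\int_z^\infty m^{2\alpha-1}-C''\tau^{1-\alpha(1-\beta)} .
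\]
By Lemma \ref{heat}, $S=r^2/8\tau+(1+o(1))\tau^\beta$, so $S/\tau\asymp Q$. Since $(\alpha-1)/\alpha<\frac13$, \eqref{DS} and Young's inequality give
\begin{align*}
\cD(\tau^{1-\alpha}S^\alpha)&=\alpha\Big(\frac S\tau\Big)^{\alpha-1}\Big(\cD S-(\alpha-1)\frac{|\nabla S|^2}S-\frac{\alpha-1}\alpha\frac S\tau\Big)\\
&\ge\alpha\Big(\frac S\tau\Big)^{\alpha-1}\Big(\frac{r^2}{48\tau^2}-\tau^{\beta-1}\Big)\ge cQ^\alpha-C\tau^{-\alpha(1-\beta)} .
\end{align*}
By Lemma \ref{grad},
\[
\cD\int_z^\infty m^{2\alpha-1}=(2\alpha-1)m^{2\alpha-2}m'+2km^{2\alpha-1}\ge(3-2\alpha)m^{2\alpha}-C\sqrt Q\,m^{2\alpha-1}.
\]
Choosing $C'$ and then $C''$ large, we obtain
\begin{equation}\label{PM}
\cD P\ge cM^{2\alpha},\qquad|\nabla P|^2\lesssim M^{4\alpha-2}.
\end{equation}

\textbf{The error terms.} The quantities $M$ and $a$ are as small as we wish in $\Omega$ if $\ell,\tau_0$ are large and $a_0,\delta_0$ are small. We have $k_\tau=q_z$ and, by \eqref{riccati},
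\[
k_z=q+a-k^2,\qquad k_{zz}=q_z+a'-2kk_z,\qquad k_{zzz}=q_{zz}+a''-2k_z^2-2kk_{zz}.
\]
So Lemma \ref{grad} gives $|\nabla Y|\lesssim\min\{M,\sqrt N\}$ and $|Y_\tau|+|\nabla^2Y|\lesssim N\lesssim M^2+a$. The higher derivatives in $\cE[Y]$ are $O((M+a)N)$, apart from the terms $a'$ in $Y_{zzz}$ and $a''-2ka'$ in $Y_{zzzz}$. The same holds for $S$. By the chain rule, and by \eqref{riccati} for $b$, it holds for $P$ too, with small coefficients in front of $a'$ and $a''$. This proves (B1). Together with \eqref{H}, it also gives
\[
\cE[F]\le C(M+a)N+4(|a'|+|a''|),\qquad \big|H(\nabla F,\eta)-|\nabla F|^2+a\big|\lesssim(M+a)N .
\]
In case (G), (B2) now follows from \eqref{FP} and \eqref{PG}. In the other cases we use \eqref{PM} and $(M+a)N\lesssim M^3+(M+a)a$. The last term is $O(M^3)$ in case (M), and is absorbed by $\vartheta\eta$ in case (H). Since $2\alpha<\min\{3,4\alpha-2\}$, (B2) follows.

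We have $Y=-r^2/4\tau+o(\tau)$. Where $r\asymp\delta_0\tau$, $P$ is comparable to $\delta\delta_0^2\tau$ or to $\delta_0^{2\alpha}\tau$. This gives (B3). For bounded $z$, we have $k\to b\ge1/z$, $Q$ is small, and $P_z$ is negative up to a small error. This gives (B4). Finally, for fixed $z$, $Y=-D_a-|y|^2/4\tau+O(1)$. In case (G), $|S|\le C_nD_a+|y|^2/\tau$ for large $\tau$, and in the other cases $|P|\lesssim1+|y|^2/\tau$. This proves \eqref{value}.\qed

\subsection{Proof of Proposition \ref{stab}}

(a) For $z=0$, $\E\int_0^\tau a(|\mathsf B_s|)\,ds\lesssim\int_{\R^3}a(|x|)|x|^{-1}dx=4\pi\int za$. If this is finite, \eqref{fk} and Jensen's inequality give the claim. If it is infinite, then $\Phi'\ge1+\int_0^zz'a(z')\,dz'\to\infty$. We have $V\le z\tau^{-3/2}$, and $\int\Phi V\,dz\le1$ because $\Phi$ is a positive stationary solution. So for every $z_1$,
\[
e^{-\Lambda(2\tau)}=\int_0^\infty V^2\,dz\le z_1^3\tau^{-3}+\tau^{-3/2}\sup_{z\ge z_1}\frac z{\Phi(z)} .
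\]
Hence $e^{-\Lambda}=o(\tau^{-3/2})$.

(b) By \eqref{fk}, $c\mapsto\Lambda_{ca}-\Lambda_0$ is concave, non-decreasing and zero at $0$. Also $\Lambda_0\ge0$.

(c) We compare both potentials with a third one. Rename the given potential $\hat a$, and write $\hat V,\hat\Lambda,\hat\Phi$ for the associated functions. After translating them in $z$ we may assume that $\rho$ has mean zero. We shall only use that $\hat V$ is a positive solution for large $z$, that $\log\hat V=-z^2/4\tau+o(\tau)$ when $z\asymp\tau$, and that $e^{\hat\Lambda}\hat V\to\hat\Phi$ in $C^1_{loc}$, where $\hat\Phi(+\infty)=+\infty$.

Let $a=\rho_0*h_0$, where $\rho_0$ is the probability density proportional to $1/\cosh(s/\lambda)$ and $\lambda$ is large. The measures $\rho_0$ and $\rho$ have the same mass and mean. So $\rho_0-\rho$ is the second derivative of a function that is $O(\rho_0)$, together with its derivative. Convolving it with $h_0$ gives $J$ with
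\[
J''=a-\hat a\ \text{ for large }z,\qquad |J|+|J'|\lesssim a .
\]

Let $\Psi=\hat\Phi e^J$ and $\hat b=\Psi'/\Psi$. We claim that $\hat b-b=O(b^2)$. Both $b$ and $\hat b$ tend to $0$, and $\Psi''=(a+2\hat bJ'-J'^2)\Psi$. So for large $z$ we have $\Psi''\ge a\Psi/2$, and $\Psi'$ is positive and increasing. Since $|a'|\lesssim a$, also $\Phi'\gtrsim a\Phi$. Therefore
\[
|(\Psi'\Phi-\Psi\Phi')'|\lesssim a\Psi'\Phi+a^2\Psi\Phi\lesssim(\Psi'\Phi')' .
\]
Integration gives $|\hat b-b|\lesssim\hat b\,b$, which proves the claim.

Now take $Y$, $\cD$ and $P$ for the potential $a$, with $n=1$. We use the choice (G) for the first assertion, noting that \eqref{PG} needs no smallness of $a$. For the second assertion we use the choice (M). The function $\Theta=\log\hat V+J-Y$ solves
\[
\cD\Theta=(\Theta_z-J')^2-2kJ' .
\]
Consider $\pm\Theta-P$ on $\{\tau\ge\tau_0,\ z_1\le z\le\delta_0\tau\}$, with $z_1$ large, $\delta_0$ small and $\tau_0$ large. Where its $z$-derivative vanishes, \eqref{PG} or \eqref{PM} gives
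\[
|\cD\Theta|\le2P_z^2+Ca^2+C|k|a<\cD P .
\]
So it cannot reach a new maximum at an interior point. At $z=z_1$, as $\tau\to\infty$, $\Theta_z\to\hat b-b=O(b^2)$, whereas $P_z$ tends to $-\delta b$ or $-b^{2\alpha-1}$. So $\pm\Theta-P$ is strictly increasing in $z$ there. At $z=\delta_0\tau$ it is negative, because $\Theta=o(\tau)$. Hence $|\Theta|\le P+C$.

At $z=z_1$ this reads $|\hat\Lambda-\Lambda|\le C\delta\Lambda+C_\delta$, respectively $|\hat\Lambda-\Lambda|\le C$. The same holds for $\hat a=h_0$, with $\rho$ a Dirac mass. This proves (c).

(d) Let $s=\frac12+\sqrt{1/4+c}$. The argument in (c) also applies to $\hat V=z^s\tau^{-s-1/2}e^{-z^2/4\tau}$, which solves the equation with potential $cz^{-2}$. Here $\hat\Lambda=(s+\frac12)\log\tau$.\qed

\section{Logarithmic non-linearities with $\theta<2$ -- proofs}\label{sec.wkb}

We prove Proposition \ref{wkb} by a WKB construction. The higher order terms of $H$ can no longer be treated as errors. In this section $\beta=\frac{2-\theta}{2+\theta}$, $c=\kappa A$, $a=cz^{-\theta}$, and
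\[
\varrho=\tau^{(1+\beta)/2},\qquad m=\varrho/\tau=\varrho^{-\theta/2},\qquad M=z^{-\theta/2}+r/\tau\gtrsim m .
\]
The symbol $o(\cdot)$ refers to $\ell,\tau_0\to\infty$ and $\delta_0\to0$. Thus $M=o(1)$ and $1/z\le M^{2/\theta}=o(M)$. We write $\phi=O_*(w)$ if $\partial_\tau^i\nabla^j\phi=O(w\,\tau^{-i}z^{-j})$ for all $i,j$.

\subsection{The Hamilton--Jacobi equation}

Write $g=(k,l)\in\R\times\R^{n-1}$. Solving $q=H(g,\eta)$ for $\eta$ gives an analytic function near $0$, with
\begin{equation}\label{eta}
\kappa\,\eta(k,l,q)=|g|^2-q+O(|g|^3+|g||q|+q^2).
\end{equation}
Fix a small $k_0>0$. Where $\eta$ is positive along the path of integration, put
\[
\cZ=(A/\eta)^{1/\theta},\qquad \Xi(k,l,q)=\int_{-k_0}^k\cZ(k',l,q)\,dk' .
\]
Suppose that the equations
\begin{equation}\label{legendre}
(z,y,\tau)=(\Xi_k,\Xi_l,\Xi_q)
\end{equation}
can be solved smoothly for $(k,l,q)$. Then $F_0=kz+l\cdot y+q\tau-\Xi$ has $\nabla F_0=(k,l)$ and $\partial_\tau F_0=q$. Since $z=\cZ$, it solves
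\[
\partial_\tau F_0=H(\nabla F_0,Az^{-\theta}).
\]

\textbf{The quadratic Hamiltonian.} First drop the remainder in \eqref{eta} and take $k_0=\infty$. Then $\cZ$ depends on $(l,q)$ through $q-|l|^2$, so $y=-2l\tau$ and it suffices to treat $l=0$. In that case $\cZ=(c/(k^2-q))^{1/\theta}$ and $\cZ_k=-2k\cZ_q$. At fixed $z$, that is, with $q=k^2-a(z)$,
\[
\frac{d\tau}{dk}=\cZ_q+2k\,\Xi_{qq}=2\int_{-\infty}^k(k-k')\,\cZ_{qq}\,dk'>0 .
\]
By scaling, $k=z^{-\theta/2}\fk(s)$ with $s=\tau z^{-1-\theta/2}$ and $\fk'>0$. For $\fk<0$, the equation $\tau=\Xi_q$ reads
\[
2|\fk|s=\int_0^1\big(1+c(x^{-\theta}-1)/\fk^2\big)^{-1/2}dx .
\]
For $\fk$ near $\sqrt c$, it says that $s$ is a positive multiple of $(c-\fk^2)^{-1/2-1/\theta}$ plus a smooth function. Thus $\fk\sim-1/(2s)$ as $s\to0$, and $c-\fk^2\sim Cs^{\beta-1}$ as $s\to\infty$. Both relations may be differentiated any number of times.

We obtain a self-similar solution $Y_0$ of $\partial_\tau Y_0=|\nabla Y_0|^2-a$ on $\{z>0\}$. It satisfies $\nabla Y_0=O_*(M)$ and $|Y_0|\lesssim\tau^\beta+r^2/\tau$, and $-Y_0\asymp\tau^\beta$ for bounded $Z$. Moreover
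\begin{equation}\label{far}
Y_0\sim-\frac{r^2}{4\tau},\qquad -2Z\cdot\nabla Y_0\sim\frac{r^2}\tau\qquad\text{as }r/\varrho\to\infty .
\end{equation}
Let $\cD_0=\partial_\tau-2\nabla Y_0\cdot\nabla$ and
\[
Y_1=\tfrac12\log\partial_\tau\partial_zY_0-\tfrac{n-1}2\log\tau .
\]
Differentiating the equation for $Y_0$ in $\tau$ and $z$ gives $\cD_0Y_1=\Delta Y_0$. Also $\nabla Y_1=O_*(1/z)$, $\partial_\tau Y_1=O(1/\tau)$, and
\begin{equation}\label{amp}
Y_1=-\frac{n+1-\beta}2\log\tau+O(1)\quad\text{for fixed }z .
\end{equation}

\textbf{The full Hamiltonian.} Fix a large $A_1$ and consider $r\le4A_1\varrho$. On a dyadic time interval, freeze $\tau,\varrho,m$ at its left endpoint. Measure $(\tau,Z,g,q)$ in units of $(\tau,\varrho,m,m^2)$, and mark the new variables by tildes. For the quadratic Hamiltonian, $(\tilde l,\tilde q)$ stays in a compact set, and $\tilde k$ is bounded below.

View \eqref{legendre} as a map from $(\operatorname{arsinh}\tilde k,\tilde l,\tilde q)$ to $(\log\tilde z,\tilde y,\tilde\tau)$. In the quadratic case its derivatives and its inverse Jacobian are uniformly bounded. For bounded $\tilde k$ this follows from $d\tau/dk>0$. As $\tilde k\to\infty$, it follows because $\log\tilde z+\frac2\theta\log\tilde k$ tends to a constant, $\tilde\tau$ tends to a multiple of $(|\tilde l|^2-\tilde q)^{-1/2-1/\theta}$, and $\tilde y=-2\tilde l\tilde\tau$.

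The remainder in \eqref{eta} changes $\log\cZ$ by $O(m(1+|\tilde k|))=O(M)$. It changes the integrands that define $\tilde y$ and $\tilde\tau$ by $O(m(1+|\tilde k'|)^{-2/\theta})$, which is integrable. Truncating the integrals at $-k_0/m$ costs $O(m)$. The same bounds hold for all derivatives. By the implicit function theorem, \eqref{legendre} has a unique solution near the quadratic one, and the two differ by $O(M)$ in these variables, with all derivatives. So $F_0$ is defined for $r\le4A_1\varrho$, and $G=F_0-Y_0$ satisfies
\[
\nabla G=O_*(M^2),\qquad\nabla_yG=O(mM),\qquad G_\tau=O(m^2M).
\]
Integrating first along the curve $Z=(\varrho,0)$ and then in space gives $G=o(\tau^\beta)$.

\subsection{The barriers}

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,A_1]$ and $\chi=1$ on $[2A_1,\infty)$. We take $\chi=e^{-1/(s-A_1)}$ just to the right of $A_1$. Then $|\chi'|+|\chi''|\le C_\iota\chi^{1-\iota}$ for all $\iota>0$. By Young's inequality,
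\begin{equation}\label{flat}
\tau^{-c'}(|\chi'|+|\chi''|)\le o(\chi)+O(\tau^{-2})\qquad\text{for every }c'>0 .
\end{equation}
Fix $0<\eps<\min\{\theta/2,1-\theta/2\}$ and a small $\delta>0$. Put $S=-Y_0-r^2/8\tau$ and
\[
F^\circ=Y_0+Y_1+\big(1-\chi(r/2\varrho)\big)G,\qquad P=\delta\,\chi(r/\varrho)\,S+z^{-\eps}-\tau^{-\eps/2},\qquad F=F^\circ\pm P .
\]
Then $\nabla F=O_*(M)$ and $F_\tau=O(M^2)$, so (B1) holds and $\cE[F]\lesssim M^2/z+z^{-2}$. Property (B3) and the bounds at fixed $z$ follow from the estimates on $Y_0$. Property (B4) holds because $\partial_zY_0\to\sqrt a\gg1/z$ at fixed $z$. We turn to (B2). As in \eqref{DS},
\[
\cD_0S=|\nabla S|^2+a+\frac{r^2}{16\tau^2}\asymp M^2 .
\]

If $r\ge2A_1\varrho$, then $\pm\cR[F]\ge\delta\cD_0S-\delta^2|\nabla S|^2-o(M^2)\gtrsim\delta M^2$. Since $\cE[F]=o(M^2)$, (B2) holds there.

If $r\le2A_1\varrho$, then $M\asymp z^{-\theta/2}$ and $F^\circ=F_0+Y_1$. The equations for $F_0$ and $Y_1$ give $\cR[F^\circ]=O(M^2/z+z^{-2})$. By the choice of $\eps$, both this and $\cE[F]$ are $o(Mz^{-1-\eps})$. Furthermore
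\begin{equation}\label{lin}
\pm(\cR[F]-\cR[F^\circ])\ge\cD_0P-C\big(|\Delta P|+(M^2+1/z)|\nabla P|+|\nabla P|^2\big).
\end{equation}
We estimate the contribution of each part of $P$ to the right side.

By \eqref{far}, if $A_1$ is large, then $S\asymp\tau^\beta$ and $\cD_0(r/\varrho)\gtrsim1/\tau$ on the support of $\chi'$. Hence $\cD_0(\chi S)\gtrsim\chi M^2+\chi'm^2$. For small $\delta$ this absorbs $\delta|\nabla(\chi S)|^2$. The other error terms coming from $\chi S$ are $o(\chi M^2)$ if no derivative falls on $\chi$. Otherwise they are $O(\tau^{-c'}(|\chi'|+|\chi''|)M^2)$ for some $c'>0$. By \eqref{flat}, the contribution of $\delta\chi S$ is at least $-C\tau^{-2}$.

The remaining part of $P$ contributes
\[
2\eps\,z^{-1-\eps}\,\partial_zY_0+\tfrac\eps2\,\tau^{-1-\eps/2}-o(Mz^{-1-\eps}).
\]
If $z/\varrho$ is below a small constant, then $\partial_zY_0\gtrsim M$. Otherwise $Mz^{-1-\eps}\asymp\tau^{-1}\varrho^{-\eps}=o(\tau^{-1-\eps/2})$. In both cases the contribution is $\gtrsim Mz^{-1-\eps}+\tau^{-1-\eps/2}$, which dominates all the errors. This proves (B2).

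\subsection{The expansion}

Fix $z$ and let $y=d\,y_e$ with $d=O(\tau^\beta)$. Then $r=o(\varrho)$, so $F=F_0+Y_1+O(1)$. A bounded change of $y$ changes $F$ by $O(1)$. Let $k_+(l,q)$ be the positive root of $\cZ=z$, which is smooth near $(l,q)=0$. By \eqref{legendre}, $F_0$ is a critical value in $(l,q)$ of
\begin{equation}\label{crit}
q\tau+l\cdot y-\mathcal S,\qquad \mathcal S=\Xi(k_+,l,q)-k_+z .
\end{equation}
Let $\epsilon=\min_k\eta(k,l,q)$. We may use $(l,\epsilon)$ as coordinates, with $q=|l|^2-\kappa\epsilon+O(|l|^3+|l|\epsilon+\epsilon^2)$. A smooth change of the variable $k$ gives $\eta=\epsilon+\varsigma^2$. We expand $dk/d\varsigma$ in powers of $\varsigma$ to high order, and integrate against $(\epsilon+\varsigma^2)^{-1/\theta}$. Odd powers contribute smooth functions. With $\nu=\frac1\theta-\frac12$, the power $\varsigma^{2i}$ contributes a smooth function plus a multiple of $\epsilon^{i-\nu}$. The latter carries a factor $\log\epsilon$ if $i-\nu$ is a non-negative integer. Hence
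\[
\mathcal S=\epsilon^{-\nu}s_1(l,\epsilon)+s_2(l,\epsilon)\log\epsilon+s_3(l,\epsilon).
\]
Here $s_1,s_2$ are smooth and independent of $z$, $s_3$ is $C^2$ up to $\epsilon=0$, and $s_2=0$ unless $\nu$ is an integer. The leading coefficient is given by
\[
s_1(0)\,\epsilon^{-\nu}=\int_\R\Big(\frac c{k^2+\kappa\epsilon}\Big)^{1/\theta}dk=\frac{\sqrt\pi\,\Gamma(\nu)}{\Gamma(1/\theta)}\,c^{1/\theta}(\kappa\epsilon)^{-\nu}.
\]

Put $\lambda=\tau^{\beta-1}$, so that $\lambda^{-\nu}=\lambda\tau=\tau^\beta$. Write $(l,\epsilon)=\lambda(\hat l,\hat\epsilon)$ and $d=\tau^\beta\hat d$. Without the terms $s_2$ and $s_3$, the function \eqref{crit} equals $\tau^\beta$ times
\[
-\kappa\hat\epsilon-s_1(0)\hat\epsilon^{-\nu}+\lambda\,\Pi(\hat l,\hat\epsilon,\hat d,\lambda).
\]
The function $\Pi$ is smooth, and at $\lambda=0$ it is $|\hat l|^2$ plus an affine function of $\hat l$. After we divide the equation for $\hat l$ by $\lambda$, the critical point equations are non-degenerate at $\lambda=0$. So the critical value is smooth in $(\hat d,\lambda)$, and its derivative in $\hat d$ is $O(\lambda)$.

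Restoring $s_2$ and $s_3$ moves the critical point by $O(\tau^{-\beta}\log\tau)$. It changes the critical value of \eqref{crit} by $-s_2(0)\log\lambda+O(1)$. By uniqueness, this critical point is the one that defines $F_0$. Together with \eqref{amp}, the relation $d=-F+O(1)$ therefore gives
\[
d=\tau^\beta\,\Upsilon(\tau^{\beta-1})+\Big(\frac{n+1-\beta}2+(\beta-1)s_2(0)\Big)\log\tau+O(1),
\]
where $\Upsilon$ is smooth near $0$ and
\[
\Upsilon(0)=\min_{\hat\epsilon>0}\big(\kappa\hat\epsilon+s_1(0)\hat\epsilon^{-\nu}\big)=\frac1\beta\Big(\frac{\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(1/\theta)}\,c^{1/\theta}\Big)^{1-\beta}.
\]
Expanding $\Upsilon$ at $0$ and setting $\tau=\sigma t$ gives \eqref{expansion}, with the stated $c_0$ and $c_1$. This completes the proof of Proposition \ref{wkb}.\qed

\begin{thebibliography}{99}
\small
\bibitem{AW} D.G. Aronson, H.F. Weinberger, {\em Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. {\bf 30} (1978), 33--76.
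\bibitem{BH} E. Bouin, C. Henderson, {\em The Bramson delay in a Fisher-KPP equation with log-singular non-linearity}, Nonlinear Anal. {\bf 213} (2021); arXiv:2009.00698.
\bibitem{BHR} E. Bouin, C. Henderson, L. Ryzhik, {\em The Bramson delay in the non-local Fisher-KPP equation}, Ann. Inst. H. Poincar\'e C {\bf 37} (2020), 51--77.
\bibitem{Br} M.D. Bramson, {\em Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. {\bf 44} (1983).
\bibitem{Ch} X. Chen, {\em A necessary and sufficient condition for the non-trivial limit of the derivative martingale in a branching random walk}, Adv. Appl. Probab. {\bf 47} (2015), 741--760.
\bibitem{Du} A. Ducrot, {\em On the large time behaviour of the multi-dimensional Fisher-KPP equation with compactly supported initial data}, Nonlinearity {\bf 28} (2015), 1043--1076.
\bibitem{Ev} L.C. Evans, {\em The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh A {\bf 111} (1989), 359--375.
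\bibitem{FG} M.I. Freidlin, J. G\"artner, {\em The propagation of concentration waves in periodic and random media}, Dokl. Akad. Nauk SSSR {\bf 249} (1979), 521--525.
\bibitem{Ga} J. G\"artner, {\em Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities}, Math. Nachr. {\bf 105} (1982), 317--351.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, {\em The logarithmic delay of KPP fronts in a periodic medium}, J. Eur. Math. Soc. {\bf 18} (2016), 465--505.
\bibitem{HW} Y. Hu, Z. Wang, {\em Logarithmic upper bounds and axial front selection for spatially periodic lattice Fisher-KPP equations}, arXiv:2610.06381.
\bibitem{KM} S. Karlin, J. McGregor, {\em Coincidence probabilities}, Pacific J. Math. {\bf 9} (1959), 1141--1164.
\bibitem{Ma} P. Maillard, {\em Branching Brownian motion with selection}, PhD thesis, arXiv:1210.3500.
\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, {\em Sharp large time behaviour in $N$-dimensional Fisher-KPP equations}, Discrete Contin. Dyn. Syst. {\bf 39} (2019), 7265--7290.
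\bibitem{Ro} U. R\"osler, {\em Unimodality of passage times for one-dimensional strong Markov processes}, Ann. Probab. {\bf 8} (1980), 853--859.
\bibitem{Sh} B. Shabani, {\em Logarithmic Bramson correction for multi-dimensional periodic Fisher-KPP equations}, arXiv:1910.08178.
\bibitem{YR} T. Yang, Y.-X. Ren, {\em Limit theorem for derivative martingale at criticality w.r.t. branching Brownian motion}, Statist. Probab. Lett. {\bf 81} (2011), 195--200.
\end{thebibliography}
\end{document}
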